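\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ntn}{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the number of highly factorable integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer is highly factorable if it has more unordered factorizations than every smaller one. We prove that, for large $x$, the number of such integers up to $x$ lies between $(\log x)^2/(\log\log x)^{C}$ and $\exp\left((\log\log x)^{17}\right)$. Canfield, Erd\H{o}s and Pomerance asked whether it lies between $(\log x)^{c_1}$ and $(\log x)^{c_2}$ for some constants $1<c_1<c_2$. Our first bound settles the lower half of this question, with every $c_1<2$. The second is quasi-polynomial in $\log x$, and so falls short of the upper half. Both bounds also hold for ordered factorizations.
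\end{abstract}

\maketitle

\section{Introduction}
Write $f(n)$ for the number of ways of expressing $n$ as a product of integers exceeding $1$, when the order of the factors is ignored. Write $K(n)$ for Kalm\'ar's function, which counts the same products with the order taken into account. We put $f(1)=K(1)=1$. Thus $f(20)=4$ and $K(20)=8$, as one sees from
$$ 20, \quad 2\cdot 10, \quad 4\cdot 5, \quad 2\cdot 2\cdot 5.$$

\begin{defn}
Let $F$ be $f$ or $K$. A positive integer $n$ is an \emph{$F$-champion} if $F(m)<F(n)$ for all $m<n$. The number of $F$-champions not exceeding $x$ is denoted by $N_F(x)$. The $f$-champions $1,4,8,12,16,24,36,\dots$ are called \emph{highly factorable}.
\end{defn}

The study of the large values of $f$ goes back to Oppenheim \cite{Op}. Correcting his estimate, E.~R. Canfield, P. Erd\H{o}s and C. Pomerance \cite{CEP} proved that
\begin{equation}
\label{cep}
f(n)=n\exp\left(-(1+o(1))\frac{\log n\,\log\log\log n}{\log\log n}\right)
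\end{equation}
as $n\to\infty$ through the highly factorable integers. Among the problems at the end of their paper, they ask whether $\log N_f(x)/\log\log x$ has a limit greater than $1$, and whether at least
\begin{equation}
\label{question}
(\log x)^{c_1}\le N_f(x)\le(\log x)^{c_2}
\end{equation}
for some constants $1<c_1<c_2$ and all large $x$. For Ramanujan's highly composite numbers, the two corresponding inequalities are theorems of Erd\H{o}s \cite{Er} and J.-L. Nicolas \cite{Ni}. Their proofs use the multiplicativity of the divisor function, which $f$ does not share.

\medskip

Since $f(2n)>f(n)$ for $n>1$, we have $N_f(x)\gg\log x$. The exponents in the prime factorization of a champion are non-increasing, so a theorem of Hardy and Ramanujan \cite{HR} gives
\begin{equation}
N_F(x)\le\exp\left(\left(\frac{2\pi}{\sqrt3}+o(1)\right)\sqrt{\frac{\log x}{\log\log x}}\right).
\end{equation}
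Highly factorable integers were studied further by J.~K. Kim \cite{Kim}. The prime factorization and the number of the $K$-champions were investigated by M. Del\'eglise, M.~O. Hernane and Nicolas \cite{DHN}. As far as we know, neither inequality in (\ref{question}) has been proved before, and all earlier upper bounds for $N_f(x)$ and $N_K(x)$ exceed $\exp((\log x)^c)$ for some $c>0$.

\medskip

Our main result is the following.

\begin{thm}
\label{main}
There is an absolute constant $C$ such that, for $F\in\{f,K\}$ and all large $x$,
$$ \frac{(\log x)^2}{(\log\log x)^{C}}\le N_F(x)\le\exp\left((\log\log x)^{17}\right).$$
\end{thm}

The lower bound comes from an estimate for every gap between champions. It is also asked in \cite{CEP} whether the two ratios below tend to $1$ when $F=f$ (see also \cite{Kim}). What matters here is the rate.

\begin{thm}
\label{gap}
There is an absolute constant $C$ such that, for $F\in\{f,K\}$ and all large consecutive $F$-champions $n<n'$,
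$$ \max\left(\frac{n'}{n},\ \frac{F(n')}{F(n)}\right)\le 1+\frac{(\log\log n)^{C}}{\log n}.$$
\end{thm}

Thus the first inequality in (\ref{question}) holds for every $c_1<2$. We do not prove the second: in place of the constant $c_2$ we obtain $(\log\log x)^{16}$. The last section comments on what remains open.

\bigskip

\section{Outline of the proof}
\begin{ntn}
Throughout, $F$ is $f$ or $K$, the number $x$ is sufficiently large, $p$ denotes a prime, and implied constants are absolute. We put
\begin{equation}
\label{par}
L=\log x,\qquad \ell=\log L,\qquad H=\lfloor 2L\rfloor,\qquad s=\lceil \ell^{33/4}\rceil .
\end{equation}
Let $\CC$ be the set of $F$-champions in $(\sqrt x,x]$, and let $\al_p=\al_p(n)$ be the exponent of $p$ in $n$.
\end{ntn}

We start with two observations.
\begin{itemize}
\item[(1)] The value $F(n)$ depends only on the multiset of exponents of $n$. So every $n\in\CC$ has $\al_2\ge\al_3\ge\al_5\ge\cdots$. By the prime number theorem, its prime factors are at most $2L$. Also $\sum_p\al_p\le L/\log 2<H$.
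\item[(2)] For $y\ge4$, the largest highly factorable integer up to $y$ exceeds $y/2$, because $f(2m)>f(m)$ for $m>1$. Since $K\ge f$, it follows from (\ref{cep}) that
\begin{equation}
\label{large}
F(n)\ge n\exp\left(-(1+o(1))\frac{\log\ell}{\ell}\log n\right)\qquad(n\in\CC).
\end{equation}
\end{itemize}

\medskip

As in \cite{Er}, we bound the gap after a champion by multiplying it by a rational number close to $1$. Our multipliers involve only very small primes.

\begin{defn}
For $t>0$, let $\UU(t)$ be the set of rationals $u=\prod_{p\le\ell^{19}}p^{u_p}$ with $u_p\in\mathbb Z$ and $\sum_p|u_p|\le t$.
\end{defn}

\begin{lem}
\label{dense}
For every $y\in[0,1]$, there is $u\in\UU(\ell^5)$ with $|\log u-y|\le 2/L$.
\end{lem}

The first proposition says that, on such multipliers, $\log F$ is bounded below by an almost linear function.

\begin{prop}
\label{linear}
There is an absolute constant $C_1>0$ with the following property. For each $n\in\CC$, there are real numbers $w_p$ $(p\le\ell^{19})$ with $1/(3\ell^4)\le w_2\ll1$, such that for every $u\in\UU(2\ell^5)$, the number $nu$ is an integer and
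$$ \log\frac{F(nu)}{F(n)}\ge w(u)-\frac{\ell^{C_1}}{L},\qquad\text{where}\quad w(u)=\sum_p u_pw_p.$$
\end{prop}

For the upper bound, we show that similar champions cannot vary independently at many primes.

\begin{defn}
\label{shatter}
A set $\mathscr A$ of positive integers \emph{shatters} a finite set $S$ of primes if there are integers $j_p<j'_p$ $(p\in S)$ with the following property. For every $A\subseteq S$, some $n\in\mathscr A$ satisfies $\al_p(n)=j'_p$ for $p\in A$ and $\al_p(n)=j_p$ for $p\in S\setminus A$.
\end{defn}

\begin{prop}
\label{classes}
The set $\CC$ can be partitioned into $\exp(O(s^2))$ classes, none of which shatters a set of $2s$ primes.
\end{prop}

Both theorems follow quickly from these three statements.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $n$ be a large champion, take $x=n$, and put $Q=\lfloor L/(4\ell^{C_1+4})\rfloor$. By Lemma \ref{dense}, there are $u^{(0)},\dots,u^{(Q)}\in\UU(\ell^5)$ with $u^{(0)}=1$, $u^{(Q)}=2$ and
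$$\left|\log u^{(i)}-\frac{i\log2}{Q}\right|\le\frac2L.$$
The quotients $r_i=u^{(i)}/u^{(i-1)}$ belong to $\UU(2\ell^5)$. Since $Q=o(L)$, they satisfy $1<r_i<e^{1/Q}$. Moreover $\sum_{i=1}^Q w(r_i)=w_2$.

Hence some $i$ has
$$w(r_i)\ge\frac{1}{3\ell^4Q}>\frac{\ell^{C_1}}{L}.$$
Then $F(nr_i)>F(n)$ by Proposition \ref{linear}, so the next champion is at most $ne^{1/Q}$.

Likewise, some $i$ has $w(r_i)\le w_2/Q$. Then $n/r_i<n$ and $F(n/r_i)\ge F(n)e^{-O(1/Q)}$. So the value of $F$ at the preceding champion is at least $F(n)e^{-O(1/Q)}$. Applying the first conclusion to $n$ and the second to $n'$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gap}, the logarithms of the champions cut $[L/2,L]$ into intervals of length at most $\ell^{O(1)}/L$. This gives the lower bound.

For the upper bound we use Natarajan's lemma (\cite{Na}; see \cite[Lemma 29.4]{SB}). It states that a family of functions from a set of size $a$ to a set of size $b$ has at most $(ab^2)^t$ members, if it shatters no set of more than $t$ points. Shattering is meant as in Definition \ref{shatter}, an integer $n$ being regarded as the function $p\mapsto\al_p(n)$. By observation (1), each class in Proposition \ref{classes} therefore has at most
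$$\left(2L(H+1)^2\right)^{2s}=\exp(O(s\ell))$$
members. It follows that
$$N_F(x)-N_F(\sqrt x)\le\exp\left(O(\ell^{33/2})\right).$$
We add these estimates for $x,x^{1/2},x^{1/4},\dots$. There are $O(\ell)$ of them, and the upper bound follows.
\end{proof}

Lemma \ref{dense} is proved in Section \ref{prelim}, and the two propositions in Sections \ref{sec-linear} and \ref{sec-classes}. Both propositions rest on writing $F$ as an average of multiplicative functions. The first then comes from Jensen's inequality, and the second from a lower bound for the loss in that inequality.

\bigskip

\section{Preliminary lemmas}
\label{prelim}
\subsection{A generating function for $F$}
Let $X=(X_1,X_2,\dots)$ be a sequence of independent random variables, distributed as follows.
\begin{itemize}
\item If $F=f$, then $X_m$ has the Poisson distribution with mean $1/m$.
\item If $F=K$, then $\PP(X_1=k)=2^{-k-1}$ for $k\ge0$, and $X_m=0$ for $m\ge2$.
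\end{itemize}
Define $a_j=a_j(X)$, which depends only on $X_1,\dots,X_j$, by
$$\sum_{j\ge0}a_j(X)q^j=\prod_{m\ge1}(1-q^m)^{-X_m}.$$

\begin{lem}
\label{mixture}
For every positive integer $n$, we have $F(n)=\EE\prod_p a_{\al_p}(X)$.
\end{lem}

\begin{proof}
Let $p$ run over a finite set of primes which contains those dividing $n$. Take small variables $q_p\ge0$, and put $Z_m=\prod_p(1-q_p^m)^{-1}$. The coefficient of $\prod_pq_p^{\al_p}$ in $\prod_mZ_m^{X_m}$ is $\prod_pa_{\al_p}(X)$. If $F=f$, then
$$\EE\prod_mZ_m^{X_m}=\exp\Big(\sum_{m\ge1}\frac{Z_m-1}{m}\Big)=\prod_{\beta\ne0}\Big(1-\prod_pq_p^{\beta_p}\Big)^{-1},$$
where $\beta$ runs over the non-zero vectors of non-negative integers. This is the generating function of $f$. If $F=K$, the expectation is $(2-Z_1)^{-1}=\sum_{r\ge0}(Z_1-1)^r$, which generates $K$.
\end{proof}

\begin{rem}
The expansion for $f$ is the one used by Balasubramanian and Srivastav \cite[Section 3.2]{BS}. They retain the term $m=1$ and obtain a lower bound for $f(n)$ which extends Dobi\'nski's formula. We have to compare very close values of $f$, so we keep the other terms as well. For $K$, the lemma is the classical identity on which \cite{Ev} is based.
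\end{rem}

By Lemma \ref{mixture}, each $n$ determines a probability measure
$$\PP_n(E)=\frac1{F(n)}\,\EE\Big(\mathbf 1_E\prod_pa_{\al_p}(X)\Big).$$
Put $T=X_2+\dots+X_H$. The next lemma locates $X_1$ and $T$ under this measure.

\begin{lem}
\label{tails}
Let $n\in\CC$. Then
\begin{itemize}
\item[(a)] $\PP_n\left(L/\ell^4\le X_1\le20L\right)\ge1-e^{-\sqrt L}$,
\item[(b)] $\PP_n(T\ge t)\ll L^22^{-t}$ for all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\sigma\ge2/3$, and form $Z_m$ with $q_p=p^{-\sigma}$ for $p\le2L$. Then $\prod_pa_{\al_p}(X)\le n^\sigma\prod_mZ_m^{X_m}$, and $Z_m\le\zeta(2m/3)$ for $m\ge2$. Consequently
\begin{equation}
\label{rankin}
F(n)\,\PP_n(X_1=k)\ll n^\sigma\,\PP(X_1=k)\,Z_1^k .
\end{equation}
First take $\sigma=1-2(\log\ell)/\ell$. Then $\log Z_1\ll\ell^2\sum_{p\le2L}1/p\ll\ell^2\log\ell$. So the sum of (\ref{rankin}) over $k<L/\ell^4$ is at most
$$n\exp\left(-\frac{2\log\ell}{\ell}\log n+O\left(\frac{L\log\ell}{\ell^2}\right)\right).$$
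By (\ref{large}), this is less than $\frac12e^{-\sqrt L}F(n)$. Next take $\sigma=2$. As $\PP(X_1=k)\le2^{-k}$, the sum over $k>20L$ is $\ll e^{2L}(\zeta(2)/2)^{20L}\le e^{-L}$. Together these give (a).

\smallskip

(b) We may assume that $F=f$. Let $f^*(y)=\max_{m\le y}f(m)$. For large $y$, this maximum is attained at a highly factorable $m>y/2$, and some prime $p\le2\log y$ does not divide $m$. Since $a_1=X_1$, the quotient $f(mp)/f(m)$ is the mean of $X_1$ under $\PP_m$. Part (a), with $x=m$, therefore gives
$$f^*(2y\log y)\ge(\log y)^{9/10}f^*(y).$$
Thus $\phi(y)=y^{-2/3}f^*(y)$ satisfies $\phi(2y\log y)\ge\phi(y)$ for $y\ge y_0$, say. Starting from any $y\in[y_0,n]$ and iterating $y\mapsto2y\log y$, we reach a point of $(n/(2L),n]$. Hence $\phi(y)\le(2L/n)^{2/3}f(n)$. Also $\phi(y)\ll\phi(y_0)$ for $1\le y<y_0$. We conclude that
\begin{equation}
\label{growth}
f(n/d)\ll L\,d^{-2/3}f(n)\qquad(d\mid n).
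\end{equation}

Inserting the factor $2^T$ in the expectation in the proof of Lemma \ref{mixture} multiplies the generating function by $\exp(\sum_{m=2}^HZ_m/m)$. So
$$\EE\Big(2^T\prod_pa_{\al_p}(X)\Big)=\sum_{d\mid n}h(d)f(n/d),\quad\text{where}\quad\sum_{d\ge1}\frac{h(d)}{d^{z}}=\exp\Big(\sum_{m=2}^H\frac{\zeta(mz)}m\Big).$$
Here $h(d)\ge0$ and $\sum_dh(d)d^{-2/3}\ll H$. By (\ref{growth}), the mean of $2^T$ under $\PP_n$ is $O(L^2)$, and (b) follows.
\end{proof}

Let $G$ be the event
$$L/\ell^4\le X_1\le21L,\qquad T\le2s.$$
On $G$, the vector $(X_1,\dots,X_H)$ takes finitely many values, and every $a_j$ is at least $1$. For $n\in\CC$, let $\EE_n$ denote expectation with respect to $\PP_n$ \emph{conditioned on $G$}. By Lemma \ref{tails}, $\PP_n(G)=1-O(L^24^{-s})$. If $m=\prod_pp^{\beta_p}$ with all $\beta_p\le H$, then restricting the expectation for $F(m)$ to $G$ gives
\begin{equation}
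\label{basic}
\log\frac{F(m)}{F(n)}\ge\log\EE_n\,e^{Y}-O(L^24^{-s}),\qquad Y=\sum_p\left(\log a_{\beta_p}-\log a_{\al_p}\right).
\end{equation}

\subsection{Bounds on the coefficients}
We work on $G$ and write $k=X_1$. Put
$$c_j=c_j(k)=\binom{k+j-1}{j},\qquad\Lambda(q)=\prod_{m=2}^H(1-q^m)^{-X_m}=\sum_{i\ge0}\lambda_iq^i.$$
The coefficients of $\Lambda$ are non-negative and at most those of $(1-q)^{-T}$. Thus $\lambda_0=1$, and for $i\ge1$ and $0\le j\le H$,
\begin{equation}
\label{conv}
\lambda_i\le T^i,\qquad a_j=\sum_{t=0}^j\lambda_tc_{j-t}(k)\le c_j(k+T).
\end{equation}

\begin{lem}
\label{ratio}
On $G$, for $1\le j\le H$, we have
$$\log\frac{a_j}{a_{j-1}}=\log\frac{k+j-1}{j}+O\left(\frac{\ell^{17}}L\right).$$
\end{lem}

\begin{proof}
Let $\theta=j/(k+j-1)$. For $1\le i\le j$ we have $c_{i-1}\le\theta c_i$, and hence $a_{i-1}\le\theta a_i$ by (\ref{conv}). The case $i=j$ gives the lower bound.

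The series $\Phi=(1-q)^{-k}\Lambda$ satisfies $(1-q)\Phi'=k\Phi+(1-q)\Phi\Lambda'/\Lambda$. The coefficient of $q^{i-1}$ in $\Lambda'/\Lambda$ is the sum of $mX_m$ over the divisors $m\in[2,H]$ of $i$, so it lies in $[0,iT]$. Comparing the coefficients of $q^{j-1}$, we find that
$$ja_j-(k+j-1)a_{j-1}\le T\sum_{i=1}^jia_{j-i}\le\frac{Ta_{j-1}}{(1-\theta)^2}.$$
Therefore
$$\frac{\theta a_j}{a_{j-1}}\le1+\frac{T(k+j-1)}{(k-1)^2}=1+O\left(\frac{s\ell^8}{L}\right),$$
which gives the upper bound.
\end{proof}

\subsection{Equal sums of like powers}
We first construct the multipliers of Lemma \ref{dense}. The starting point is the usual pigeonhole argument for the Prouhet--Tarry--Escott problem (see \cite[Chapter XXI]{HW}).

\begin{proof}[Proof of Lemma \ref{dense}]
Let $t=\lceil\ell\rceil$ and $N=t^3$. As $I$ runs over the subsets of $\{0,\dots,N-1\}$, the vector $(\sum_{i\in I}i^m)_{0\le m<t}$ takes at most $N^{t^2}<2^N$ values. Choose two subsets with the same vector, remove their common elements, and translate. We obtain disjoint sets $I_1,I_2\subseteq\{0,\dots,N-1\}$ with $0\in I_1$, whose $m$-th power sums agree for $0\le m<t$. Put
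$$P_1(z)=\prod_{i\in I_1}(z+i),\qquad P_2(z)=\prod_{i\in I_2}(z+i),\qquad R=P_1/P_2.$$

For $z\ge10N$, expansion in powers of $1/z$ gives $|\log R(z)|\le2N\cdot10^{-t}=o(1/L)$. On the other hand, the logarithmic derivative of $R(z)/z$ is at most $N$ in absolute value for $z>0$. With $z_0=1/(12N)$, this gives $R(4z_0)/R(z_0)\ge4e^{-1/4}>3$. So $|R-1|>1/2$ at $z_0$ or at $4z_0$.

Let $1/L\le\delta\le1/2$, and let $z_1$ be the largest positive solution of $|R(z)-1|=\delta$. Then $z_0\le z_1\le10N$, and $|R-1|\le\delta$ on $[z_1,\infty)$. On the interval $[z_1,z_1(1+1/N)]$ we have $P_2\le eP_2(z_1)$, and so $|P_1-P_2|\le e\delta P_2(z_1)$. Markov's inequality \cite[Theorem 5.1.8]{BE} states that a polynomial $P$ of degree at most $N$ satisfies $\max|P'|\le2N^2\max|P|/\eta$ on an interval of length $\eta$. On our interval it gives
$$|(P_1-P_2)'|\le6N^3\delta P_2(z_1)/z_1.$$
It follows that $|P_1-P_2|\ge\delta P_2(z_1)/2$ on $[z_1,z_1+z_1/(12N^3)]$. On this shorter interval, therefore,
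$$\delta/6\le|R-1|\le\delta,\qquad\text{whence}\qquad\delta/7\le|\log R|\le2\delta.$$

The shorter interval contains a fraction $a/b$ with $b=144N^4$. Since $\#I_1=\#I_2$,
$$R(a/b)=\prod_{i\in I_1}(a+bi)\Big/\prod_{i\in I_2}(a+bi).$$
There are at most $N$ factors here, and each is a positive integer not exceeding $N^6\le\ell^{19}$. Taking $R(a/b)$ or its reciprocal, we have found $u\in\UU(O(\ell^3\log\ell))$ with $\delta/7\le\log u\le2\delta$.

If $y\ge2/L$, apply this with $\delta=y/2$ and replace $y$ by $y-\log u$, which lies in $[0,13y/14]$. After $O(\ell)$ such steps the remainder is below $2/L$. The product of the chosen rationals lies in $\UU(\ell^5)$ and has the required property.
\end{proof}

For the upper bound we need a statement in the opposite direction, namely that power sums take many values. Put
\begin{equation}
\label{par2}
M=\lceil\ell^6\rceil,\qquad D=\lceil2\ell M\rceil,\qquad J=\left\lfloor\frac{L}{200s\ell^4}\right\rfloor.
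\end{equation}

\begin{lem}
\label{moments}
Let $S$ be a set with $s$ elements, and let $j_p,j'_p$ $(p\in S)$ be $2s$ distinct integers in $[0,J]$. For $A\subseteq S$, put
$$\mathbf m(A)=\Big(\sum_{p\in A}\big((j'_p)^m-j_p^m\big)\Big)_{1\le m\le M},\qquad g_A(k)=\sum_{p\in A}\log\frac{k+j'_p}{k+j_p}.$$
\begin{itemize}
\item[(a)] The vector $\mathbf m(A)$ takes at least $2^{s/2}$ values.
\item[(b)] If $\mathbf m(A)\ne\mathbf m(B)$ and $k_0$ is an integer in $[L/\ell^4,21L]$, then $|g_A(k)-g_B(k)|>L^{-2D}$ for some integer $k$ with $k_0\le k<k_0+D$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We count congruent pairs, as in Gallagher's larger sieve \cite{Ga}. Call a prime $q\in(M/2,M]$ \emph{good} if every residue class modulo $q$ contains fewer than $q$ of the $2s$ integers. The difference of two of these integers has at most $\ell$ prime factors in $(M/2,M]$. A prime in this range which is not good divides $\gg M^2$ of the differences. So there are $O(s^2\ell/M^2)=O(\ell^{11/2})$ such primes. The number $\pi_0$ of good primes is therefore $\gg M/\log M$, and in particular $\pi_0\ge\ell^{23/4}$.

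For $p\in S$, define a real vector $\mathbf v_p$ whose coordinates are indexed by the pairs $(q,r)$, with $q$ good and $r$ a residue modulo $q$:
$$\mathbf v_p(q,r)=\mathbf 1_{j'_p\equiv r\ (q)}-\mathbf 1_{j_p\equiv r\ (q)}.$$
The Gram matrix $\mathbf G$ of these vectors has diagonal entries $2\pi_0+O(\ell)$, and its other entries are $O(\ell)$. Since $s\ell^2=o(\pi_0^2)$, the Cauchy--Schwarz inequality for its non-zero eigenvalues gives
$$\operatorname{rank}\mathbf G\ge\frac{(\operatorname{tr}\mathbf G)^2}{\operatorname{tr}\mathbf G^2}=\frac{(4+o(1))s^2\pi_0^2}{(4+o(1))s\pi_0^2+O(s^2\ell^2)}\ge\frac s2.$$
So at least $s/2$ of the vectors are linearly independent, and $\mathbf v(A)=\sum_{p\in A}\mathbf v_p$ takes at least $2^{s/2}$ values.

Suppose that $\mathbf m(A)=\mathbf m(B)$. The indicator of $y\equiv r\pmod q$ is congruent modulo $q$ to $1-(y-r)^{q-1}$, a polynomial in $y$ of degree less than $M$. Hence the $(q,r)$ coordinate of $\mathbf v(A)-\mathbf v(B)$ is divisible by $q$. Its absolute value is less than $q$, because $q$ is good. Thus $\mathbf v(A)=\mathbf v(B)$, and (a) follows.

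\smallskip

(b) Suppose that the inequality fails for all these $k$. Let $\epsilon_p=\mathbf 1_{p\in A}-\mathbf 1_{p\in B}$, and
$$g(\xi)=\sum_{p\in S}\epsilon_p\left(\log\Big(1+\frac{j'_p\xi}{k_0}\Big)-\log\Big(1+\frac{j_p\xi}{k_0}\Big)\right).$$
As $k_0\ge200sJ$, this function is analytic and bounded by $1$ for $|\xi|\le10$. By assumption, $|g(\xi_i)|\le L^{-2D}$ at the points $\xi_i=k_0/(k_0+i)$, $0\le i<D$. These points lie in $[1/2,1]$ and are at least $1/(100L)$ apart.

On $|\xi|\le1$, the Lagrange polynomial which interpolates $g$ at these points is at most $DL^{-2D}(200L)^D$ in modulus. It differs from $g(\xi)$ by
$$\frac1{2\pi\mathrm i}\int_{|z|=10}\frac{g(z)}{z-\xi}\prod_{i=0}^{D-1}\frac{\xi-\xi_i}{z-\xi_i}\,dz,$$
which is at most $\frac{10}9(2/9)^D$ in modulus. Hence $|g|\le e^{-D}\le L^{-2M}$ on the unit disc.

If $\mu_m$ is the $m$-th coordinate of $\mathbf m(A)-\mathbf m(B)$, then the coefficient of $\xi^m$ in $g$ is $(-1)^{m-1}\mu_m/(mk_0^m)$. Cauchy's estimate gives $|\mu_m|\le M(21L)^ML^{-2M}<1$ for $1\le m\le M$. These numbers are integers, so they all vanish, contrary to the hypothesis.
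\end{proof}

\subsection{The loss in Jensen's inequality}
\begin{lem}
\label{jensen}
Let $Y$ be a bounded random variable and $0<\tau\le1$. Suppose that $Y$ takes each of two values, at least $\tau$ apart, with probability at least $\rho$. Then
$$\log\EE\,e^Y-\EE\,Y\ge\rho\tau^2/24.$$
\end{lem}

\begin{proof}
We may assume that $\EE\,Y=0$. One of the two values has modulus at least $\tau/2$. Since $e^y-1-y\ge\min(y^2,1)/3$ for all real $y$, we get $\EE\,e^Y\ge1+\rho\tau^2/12$. Now take logarithms.
\end{proof}

\bigskip

\section{Proof of Proposition \ref{linear}}
\label{sec-linear}
Fix $n\in\CC$. For $1\le j\le H$, put
$$v(j)=\EE_n\log\frac{X_1+j-1}{j},\qquad V(j)=v(1)+\dots+v(j),\qquad V(0)=0.$$
From the definition of $G$,
\begin{equation}
\label{vb}
\max\left(\frac1{3\ell^4},\ \log\frac{L}{\ell^4j}\right)\le v(j)\le\log\frac{23L}{j}.
\end{equation}
Also, for $j<H$,
\begin{equation}
\label{vd}
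0\le v(j)-v(j+1)\le1/j.
\end{equation}
Let $m=\prod_pp^{\beta_p}$ with all $\beta_p\le H$. By (\ref{basic}), Jensen's inequality and Lemma \ref{ratio},
\begin{equation}
\label{move}
\log\frac{F(m)}{F(n)}\ge\sum_p\big(V(\beta_p)-V(\al_p)\big)-O\Big(\frac{\ell^{17}}L\Big(1+\sum_p|\beta_p-\al_p|\Big)\Big).
\end{equation}
The left side is negative whenever $m<n$. We use this to show that small primes have large exponents.

\medskip

We begin with the prime $2$. Let $r_0=\lceil2\ell\rceil$ and $v_*=v(\al_2+r_0)$. For a prime $p\mid n$, let $r=\lfloor\log p/\log2\rfloor$, so that $1\le r\le r_0$. If $p$ is odd, then (\ref{move}) with $m=2^rn/p<n$ gives
$$rv_*\le v(\al_p)+o(1).$$
For $p=2$ the same inequality follows from (\ref{vd}). By (\ref{vb}), we obtain $\al_p\ll Le^{-rv_*}$. If $v_*\ge1$, then
$$\frac L2\le\sum_p\al_p\log p\ll L\sum_{r\ge1}r2^re^{-rv_*}\ll Le^{-v_*}.$$
So $v_*\ll1$ in every case. Now (\ref{vb}) gives $\al_2\gg L/\ell^4$, and then (\ref{vd}) gives
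\begin{equation}
\label{two}
v(\al_2)\le v(\al_2-r_0)\ll1.
\end{equation}

Next let $3\le p\le\ell^{19}$ and $r=\lceil\log p/\log2\rceil$. We apply (\ref{move}) with $m=pn/2^r<n$. Together with (\ref{vb}) and (\ref{two}), this yields
$$\log\frac{L}{\ell^4(\al_p+1)}\le v(\al_p+1)\le r\,v(\al_2-r_0)+o(1)\ll\log\ell.$$
Hence there is an absolute constant $C_2$ such that
\begin{equation}
\label{small}
\al_p\ge L/\ell^{C_2}\qquad(p\le\ell^{19}).
\end{equation}

Finally, put $w_p=v(\al_p)$. The bounds for $w_2$ are contained in (\ref{vb}) and (\ref{two}). If $u\in\UU(2\ell^5)$, then $nu$ is an integer by (\ref{small}), and its exponents are at most $L/\log2+2\ell^5\le H$. By (\ref{vd}) and (\ref{small}),
$$V(\al_p+u_p)-V(\al_p)=u_pw_p+O\left(u_p^2\ell^{C_2}/L\right).$$
Inserting this in (\ref{move}), with $m=nu$, proves the proposition. \qed

\bigskip

\section{Proof of Proposition \ref{classes}}
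\label{sec-classes}
Let $M$, $D$ and $J$ be as in (\ref{par2}). For $n\in\CC$ and $0\le j\le J$, put
$$\psi_n(j)=\EE_n\log a_j(X).$$
By (\ref{conv}), $1\le a_j\le2^{X_1+T+j}$ on $G$, so $0\le\psi_n(j)\ll L$. We sort the champions according to the function $\psi_n$.

\begin{lem}
\label{sort}
The set $\CC$ can be partitioned into $\exp(O(s^2))$ classes, so that any $n,n'$ in the same class satisfy
\begin{itemize}
\item[(a)] $\al_p(n)\le J$ whenever $\al_p(n)\ne\al_p(n')$,
\item[(b)] $\psi_n(j)-\psi_{n'}(j)\ll L^24^{-s}$ for $0\le j\le J$.
\end{itemize}
\end{lem}

\begin{proof}
By observation (1), only the first $\lfloor2L/J\rfloor$ primes can have an exponent greater than $J$. To secure (a), we prescribe the exponents of these primes. This can be done in at most $(H+1)^{2L/J}=\exp(O(s\ell^5))$ ways.

For (b), we approximate $\psi_n(j)+\log j!$ by an analytic function. On $G$, with $k=X_1$, define
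$$b_X(z)=\sum_{i=0}^s\lambda_i\prod_{t=0}^{i-1}\frac{z-t}{k+z-1-t}\qquad(|z|\le4J).$$
Since $k\ge200sJ$ and $s\le J$, each fraction has modulus at most $1/(20s)$. Since $\lambda_i\le(2s)^i$, the $i$-th term has modulus at most $10^{-i}$. Thus $b_X$ is analytic and $|b_X-1|\le1/9$.

For an integer $j\in[0,J]$, the product in the $i$-th term of $b_X(j)$ equals $c_{j-i}/c_j$ if $i\le j$, and vanishes if $i>j$. For $s<i\le j$, we have $\lambda_ic_{j-i}/c_j\le(2sJ/k)^i\le10^{-i}$. So (\ref{conv}) gives $a_j/c_j=b_X(j)+O(10^{-s})$. Hence
$$\psi_n(j)+\log j!=\Psi_n(j)+O(10^{-s}),$$
where
$$\Psi_n(z)=\EE_n\big(\log\Gamma(X_1+z)-\log\Gamma(X_1)+\log b_X(z)\big).$$
The function $\Psi_n$ is analytic for $|z|\le4J$ and is $O(J\ell)$ there. Therefore
$$\Psi_n(z)=\sum_{i\ge0}\gamma_i(z/J)^i,\qquad\gamma_i\in\mathbb R,\quad|\gamma_i|\le L^24^{-i}.$$
For $|z|\le J$, the terms with $i\ge s$ contribute $O(L^24^{-s})$. So (b) holds once we prescribe the integers $\lfloor4^s\gamma_i\rfloor$ for $0\le i<s$. This can be done in at most $(3L^24^s)^s=\exp(O(s^2))$ ways.
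\end{proof}

We also need to know that $\PP_n$ gives some mass to a run of consecutive values of $X_1$.

\begin{lem}
\label{atoms}
For each $n\in\CC$, there is an integer $k_0\in[L/\ell^4,21L-D]$ such that
$$\PP_n(X_1=k,\ T=0)\ge\exp(-O(D\ell))\qquad(k_0\le k\le k_0+D).$$
\end{lem}

\begin{proof}
Let $t=\lceil4\ell\rceil$. By Lemma \ref{tails}, some integer $k_1\in[L/\ell^4,20L]$ has $\PP_n(X_1=k_1,\ T\le t)\ge1/(50L)$. Put $k_0=k_1+t$. By (\ref{conv}), for every $k\ge k_0$,
$$\PP(X_1=k_1)\prod_pc_{\al_p}(k)\ge\frac{F(n)}{50L}.$$
For $k_0\le k\le k_0+D$, we have $\PP(X_1=k)\ge(21L)^{-t-D}\,\PP(X_1=k_1)$. Also $\PP(T=0)\ge1/H$. The lemma now follows from
\[F(n)\,\PP_n(X_1=k,\ T=0)=\PP(X_1=k)\,\PP(T=0)\prod_pc_{\al_p}(k).\qedhere\]
\end{proof}

\medskip

Suppose now that one of the classes in Lemma \ref{sort} shatters a set of $2s$ primes, with exponents $j_p<j'_p$. By Lemma \ref{sort}(a), these exponents are at most $J$. If $p<q$ are two of the primes, some champion has $\al_p=j_p$ and $\al_q=j'_q$, and so $j_p\ge j'_q$. Keeping every second prime, we obtain a shattered set $S$ of $s$ primes for which the $2s$ integers $j_p,j'_p$ are distinct.

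Let $\psi$ be the function $\psi_n$ of one fixed member of the class. For $A\subseteq S$, let $n_A$ be a member of the class as in Definition \ref{shatter}, and put
$$W(A)=\prod_{p\in A}p^{j'_p-j_p},\qquad\nu(A)=\sum_{p\in A}\big(\psi(j'_p)-\psi(j_p)\big),\qquad Y_A=\sum_{p\in A}\log\frac{a_{j'_p}(X)}{a_{j_p}(X)}.$$
The integers $W(A)$ are distinct. List the subsets of $S$ as $A_1,\dots,A_{2^s}$, in increasing order of $W$.

Fix $i<2^s$, and let $n=n_{A_{i+1}}$ and $Y=Y_{A_i}-Y_{A_{i+1}}$. By Jensen's inequality,
$$\Delta_i=\log\EE_n\,e^Y-\EE_nY\ge0.$$
The integer $m=nW(A_i)/W(A_{i+1})$ is less than $n$, so $F(m)<F(n)$. By (\ref{basic}), $\log\EE_n\,e^Y\le O(L^24^{-s})$. By Lemma \ref{sort}(b), it follows that
$$\Delta_i\le\nu(A_{i+1})-\nu(A_i)+O(sL^24^{-s}).$$
The main terms telescope when we sum over $i$, and the errors add up to $o(1)$. Thus
\begin{equation}
\label{telescope}
\sum_{i<2^s}\Delta_i\ll sL.
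\end{equation}

By Lemma \ref{moments}(a), there are at least $2^{s/2}-1$ indices $i$ with $\mathbf m(A_i)\ne\mathbf m(A_{i+1})$. Take such an index, with $n$ and $Y$ as above, and let $k_0$ be given by Lemma \ref{atoms}. For $k_0\le k\le k_0+D$, the event $\{X_1=k,\ T=0\}$ is contained in $G$. On it we have $a_j=c_j(k)$ for $j\le H$, so $Y$ has a constant value $y(k)$. Since $c_j(k+1)/c_j(k)=(k+j)/k$,
$$y(k+1)-y(k)=g_{A_i}(k)-g_{A_{i+1}}(k).$$
By Lemma \ref{moments}(b), two of the values $y(k)$ differ by more than $L^{-2D}$. By Lemma \ref{atoms}, each has probability at least $\exp(-O(D\ell))$. Lemma \ref{jensen} now gives
$$\Delta_i\ge\exp(-O(D\ell))=\exp(-O(\ell^8)).$$
Combining this with (\ref{telescope}), we arrive at $2^{s/2}\le\exp(O(\ell^8))$. As $s\ge\ell^{33/4}$, this is false for large $x$. So no class shatters a set of $2s$ primes. \qed

\bigskip

\section{Concluding remarks}
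Theorem \ref{main} shows that
$$\liminf_{x\to\infty}\frac{\log N_f(x)}{\log\log x}\ge2.$$
So the limit considered in \cite{CEP} exceeds $1$ if it exists. We have proved neither that it exists nor that the upper limit is finite. The exponent $17$ can probably be reduced, but the method in its present form will not reach a fixed power of $\log x$. The contradiction in Section \ref{sec-classes} needs $2^s$ to exceed a power of $L$, and Natarajan's lemma then costs a factor $L^{O(s)}$.

We expect that $N_F(x)=(\log x)^{2+o(1)}$. Heuristically, moving the exponents of a champion away from their best values typically lowers $\log F$ by at least $L^{-1+o(1)}$, relative to its linear growth in $\log n$. A new record should then require $\log n$ to increase by about that much, which would make Theorem \ref{gap} essentially sharp for most gaps. We have no proof of this.

\bigskip

\end{document}
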